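\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{algorithm,algpseudocode,float}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LCC}{LCC^{\,k-2}_{\H}(x^*)}
\newcommand{\tp}{\operatorname{top}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{$(k-2)$-linear connected components via bridges:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $k$-uniform hypergraph with $m$ edges, a path is $(k-2)$-linear if consecutive edges share between $1$ and $k-2$ vertices and non-consecutive edges are disjoint. Galliot, Gravier and Sivignon proved that the vertices reachable from a vertex $x^*$ by such paths induce the unique maximal $x^*$-archipelago, and that it can be computed in $O(m^2k)$ time. We give a short proof of this theorem. It uses one greedy rule, stated in terms of bridges of the incidence graph, and one invariant. As a consequence, the running time can be lowered to $O(mk)$.
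\end{abstract}

\section*{Introduction}

Connectivity in a hypergraph depends on how the edges of a path are allowed to overlap. In a \emph{linear path}, consecutive edges have exactly one common vertex and all other pairs of edges are disjoint. These paths are well studied in extremal combinatorics, see for instance \cite{FJS14,JPR16}. Deciding whether one joins two given vertices is not a plain graph search, because the relation is not transitive. With edges $\{x,a,b\}$ and $\{a,b,z\}$, there are linear paths from $x$ to $a$ and from $a$ to $z$, but none from $x$ to $z$.

Galliot, Gravier and Sivignon \cite{GGS23} solved this problem for $3$-uniform hypergraphs. More generally, they treated \emph{$(k-2)$-linear paths} in $k$-uniform hypergraphs, where consecutive edges may share up to $k-2$ vertices. They showed that the vertices reachable from $x^*$ induce an \emph{archipelago}, a family of well-connected \emph{islands}, each of which can only be entered through its \emph{entry}. They also computed this archipelago in $O(m^2k)$ time, where $m$ is the number of edges. Their algorithm is an ingredient in the solution of the Maker-Breaker game on hypergraphs of rank $3$ \cite{GGS22}, and it gives tractable instances of the problem of paths avoiding forbidden pairs.

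The proof in \cite{GGS23}, which is the only one we know of, maintains the whole archipelago as edges are added. It shows that the decomposition into islands is unique, translates paths to and from a digraph of islands, sorts edges into five types, and verifies in four cases that merging islands up to a lowest common ancestor produces an island.

We prove the same theorem without these steps. Our starting point is that the entries can be read off the bridges of the incidence graph of the accepted edges. This gives an algorithm with a single rule, which mentions neither islands nor linear paths. Its invariant concerns only paths starting at $x^*$. Islands are identified once, after the algorithm has stopped, by cutting those paths at the right place.

Several ideas are taken from \cite{GGS23}: the definitions, the edge-by-edge growth, the gluing of paths, the fact that crossing edges are one-way, and the trick of reaching a former entry backwards through a new edge. That trick is reminiscent of Edmonds' blossoms \cite{Edm65}. Writing the ends of a path as terms of its sequence extends a convention of \cite{GGS22}. We use no result from these papers, and the main proof needs only one outside fact: the bridges of a graph can be found in linear time \cite{Tar74}.

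Section~\ref{sec:paths} sets up the notation for paths. Section~\ref{sec:structures} recalls archipelagos and introduces our two tools, charts and gates. The theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:linear}, which is not needed for that proof, brings the running time down to $O(mk)$.

\section{$(k-2)$-linear paths}\label{sec:paths}

Throughout, $\H$ is a $k$-uniform hypergraph with $m$ edges, $k\geq 3$, and $x^*\in V(\H)$ is fixed. We write $\H[U]$ for the subhypergraph induced by $U$. In time bounds, we assume that no vertex other than $x^*$ is isolated, so that the vertices can be numbered from $1$ to at most $mk+1$.

\subsection{Threads}

\begin{definition}
A \emph{thread} is a finite sequence of subsets of $V(\H)$ in which consecutive terms share between $1$ and $k-2$ vertices and non-consecutive terms are disjoint. It is \emph{inside} a set $S$ if all its terms are subsets of $S$.
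\end{definition}

The reverse of a thread is a thread. The letters $P$ and $Q$ always stand for sequences of edges, possibly empty. We write $(X,P,Y)$ for the sequence $P$ with the set $X$ added in front and the set $Y$ added at the end, and we abbreviate a term $\{x\}$ to $x$.

\begin{lemma}\label{lem:glue}
Let $S,T\subseteq V(\H)$ be disjoint and let $e$ be an edge. If $(X,P,e\cap S)$ is a thread inside $S$ and $(e\cap T,Q,Y)$ is a thread inside $T$, then $(X,P,e,Q,Y)$ is a thread.
\end{lemma}

\begin{proof}
A term before $e$ has the same intersection with $e$ as with $e\cap S$. A term after $e$ has the same intersection with $e$ as with $e\cap T$. Terms on opposite sides of $e$ are disjoint.
\end{proof}

\subsection{The connectivity problem}

The next definition is that of \cite{GGS23}, expressed with threads.

\begin{definition}
A \emph{$(k-2)$-linear path} is a thread made of edges. For $1\leq |X|,|Y|\leq k-1$, such a path $P$ is \emph{$(X,Y)$-extendable} if $(X,P,Y)$ is a thread. The \emph{$(k-2)$-linear connected component} of $x^*$ is
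\[
\LCC=\{y\in V(\H) : (x^*,P,y)\text{ is a thread for some }P\}.
\]
\end{definition}

As observed in \cite{GGS23}, computing this set in a hypergraph of rank $k$ reduces to the uniform case: padding each short edge with private new vertices changes no intersection.

\section{Archipelagos, charts and gates}\label{sec:structures}

\subsection{Islands and archipelagos}

\begin{definition}[\cite{GGS23}]
Let $\I$ be a subhypergraph of $\H$ and let $\eps\subseteq V(\I)$ with $1\leq|\eps|\leq k-1$. Then $\I$ is an \emph{island with entry $\eps$} if it contains an $(\eps,X)$-extendable path for every $X\subseteq V(\I)$ with $1\leq|X|\leq k-1$, except for $X=\eps$ when $|\eps|=k-1$.
\end{definition}

\begin{definition}[\cite{GGS23}]
A subhypergraph $\A$ of $\H$ is an \emph{$x^*$-archipelago} if it contains islands $\I_1,\ldots,\I_N$ with entries $\eps_1,\ldots,\eps_N$, whose vertex sets partition $V(\A)$, such that:
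\begin{itemize}
\item $\eps_1=\{x^*\}$, and $|\eps_j|=k-1$ for $j\geq2$;
\item each edge of $\A$ that belongs to no island is a \emph{crossing edge} from some $\I_i$ to some $\I_j$, that is, it equals $\{x\}\cup\eps_j$ with $x\in V(\I_i)$, $j\geq 2$ and $i\neq j$;
\item the digraph with an arc $i\to j$ whenever $\A$ has a crossing edge from $\I_i$ to $\I_j$ contains a spanning arborescence rooted at $1$.
\end{itemize}
It is \emph{maximal} if it is not a proper subhypergraph of another $x^*$-archipelago.
\end{definition}

\begin{lemma}\label{lem:arch}
Every $x^*$-archipelago $\A$ satisfies $V(\A)\subseteq\LCC$.
\end{lemma}

\begin{proof}
Let $1=i_1\to\cdots\to i_l$ be a path of the arborescence. We show by induction on $l$ that every $y\in V(\I_{i_l})$ has a thread $(x^*,P,y)$ inside $V(\I_{i_1})\cup\cdots\cup V(\I_{i_l})$. For $l=1$, this holds because $\I_1$ is an island. For $l\geq2$, take a crossing edge $e=\{x\}\cup\eps_{i_l}$ with $x\in V(\I_{i_{l-1}})$. Induction gives a thread $(x^*,P,x)$ inside $S=V(\I_{i_1})\cup\cdots\cup V(\I_{i_{l-1}})$. The island $\I_{i_l}$ gives a thread $(\eps_{i_l},Q,y)$ inside $T=V(\I_{i_l})$. Lemma~\ref{lem:glue} joins them through $e$.
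\end{proof}

\subsection{Charts}

A chart only constrains the position of edges. Unlike an archipelago, it does not require any path to exist.

\begin{definition}
A \emph{chart} of a set $F\subseteq E(\H)$ consists of disjoint vertex sets $V_1,\ldots,V_N$, called \emph{regions}, and subsets $\eps_i\subseteq V_i$, called \emph{entries}, such that:
\begin{itemize}
\item $\eps_1=\{x^*\}$, and $|\eps_j|=k-1$ for $j\geq2$;
\item every edge of $F$ that meets $V_1\cup\cdots\cup V_N$ lies within one region or contains one of $\eps_2,\ldots,\eps_N$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:chart}
Consider a chart of $F$, and a thread $(x^*,P,X)$ where $P$ has its edges in $F$.
\begin{enumerate}
\item[(a)] Every edge of $P$ lies within $U=V_1\cup\cdots\cup V_N$.
\item[(b)] If $X\subseteq V_i$, then $(\eps_i,Q,X)$ is a thread inside $V_i$ for some suffix $Q$ of $P$.
\end{enumerate}
\end{lemma}

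\begin{proof}
Write $P=(e_1,\ldots,e_L)$ and $e_0=\{x^*\}$.

(a) We prove by induction on $t$ that $e_t\subseteq U$, and that each region met by $e_t$ has its entry contained in one of $e_0,\ldots,e_t$. This is clear for $t=0$. For $t\geq1$, the edge $e_t$ meets $e_{t-1}\subseteq U$. If $e_t$ lies within a region, then $e_{t-1}$ meets that region and the claim follows. Otherwise, $e_t=\eps_j\cup\{x\}$ with $j\geq2$. No earlier term contains $\eps_j$, since two terms share at most $k-2$ vertices. By induction, $e_{t-1}$ therefore misses $V_j$, so it meets $e_t$ in $x$. Thus
\begin{equation}\label{eq:oneway}
e_t=\eps_j\cup\{x\}\quad\text{with }x\in e_{t-1},
\end{equation}
and the claim follows again.

(b) If $e_0,\ldots,e_L$ all lie within $V_i$, then $i=1$ and we take $Q=P$. Otherwise, let $t$ be the largest index with $e_t\not\subseteq V_i$. The next term lies within $V_i$ and meets $e_t$, so $e_t$ lies within no region. Hence $t\geq1$ and \eqref{eq:oneway} holds. The terms after $e_t$ are disjoint from $e_{t-1}$, so they avoid $x$. It follows that $(\eps_j,e_{t+1},\ldots,e_L,X)$ is a thread. Its first two terms meet, so $j=i$.
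\end{proof}

\subsection{Gates}

For $F\subseteq E(\H)$, let $V(F)$ be the union of $\{x^*\}$ and the edges of $F$. The \emph{incidence graph} $B(F)$ has a node for each element of $V(F)$ and of $F$, and a \emph{link} $xg$ whenever $x\in g\in F$.

\begin{definition}
Suppose that $B(F)$ is connected. A link $xg$, with $x\in g\in F$, is a \emph{gate} of $F$ if deleting it from $B(F)$ disconnects $g$ from $x^*$. The $(k-1)$-set $g\setminus\{x\}$ is the \emph{head} of this gate, and is called a \emph{head of $F$}.
\end{definition}

\begin{lemma}\label{lem:gates}
Suppose that $B(F)$ is connected, and let $\Gamma$ be any set of gates of $F$. The components of $B(F)-\Gamma$ partition $V(F)$ into the regions of a chart of $F$, whose entries are $\{x^*\}$ and the heads of the gates in $\Gamma$. If each $xg\in\Gamma$ is viewed as an arc from the region of $x$ to the region of $g\setminus\{x\}$, then $\Gamma$ is a spanning arborescence rooted at the region of $x^*$.
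\end{lemma}

\begin{proof}
Gates are bridges, so $\Gamma$ joins the components of $B(F)-\Gamma$ into a tree. Root this tree at the component of $x^*$. By definition, a gate $xg\in\Gamma$ has $x$ in the parent component and $g$ in the child component. So each non-root component is entered by exactly one gate $xg\in\Gamma$. In particular, no other link at $g$ is deleted, and the head $g\setminus\{x\}$ lies in that component. Finally, an edge of $F$ either contains one of these heads, or keeps all its links and lies within one region.
\end{proof}

Taking all the gates for $\Gamma$ shows that the heads of $F$ are pairwise disjoint.

\section{Structure and computation of the components}\label{sec:main}

\subsection{Main result}

\begin{theorem}[Galliot, Gravier and Sivignon \cite{GGS23}]\label{thm:main}
The hypergraph $\H$ has a unique maximal $x^*$-archipelago, namely $\H[\LCC]$. It can be computed in $O(m^2k)$ time.
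\end{theorem}

\subsection{The algorithm and its invariant}

\begin{algorithm}[H]
\caption{\textsc{Component}$(\H,x^*)$}\label{algo}
\begin{algorithmic}[1]
\State $F\gets\varnothing$
\While{some edge $e\notin F$ meets $V(F)$ and contains no head of $F$}
  \State $F\gets F\cup\{e\}$
\EndWhile
\State \Return $\H[V(F)]$
\end{algorithmic}
\end{algorithm}

Each accepted edge meets $V(F)$, so $B(F)$ stays connected and heads are always defined.

\begin{proposition}\label{prop:inv}
The following holds at every stage of Algorithm~\ref{algo}. If a set $X\subseteq V(\H)$ of size at most $k-1$ meets $V(F)$ and is not a head of $F$, then there is a thread $(x^*,P,X)$ where $P$ has its edges in $F$.
\end{proposition}

\begin{proof}
When $F=\varnothing$, we have $x^*\in X$ and $(x^*,X)$ is a thread. Assume the statement for $F$, let $e$ be the next accepted edge, and put $F'=F\cup\{e\}$. Since $e$ contains no head of $F$, the induction hypothesis applies to every proper subset of $e$ that meets $V(F)$.

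Let $X$ have size at most $k-1$, meet $V(F')$, and not be a head of $F'$. If the induction hypothesis applies to $X$, we are done. Two cases remain.

\smallskip
\emph{Case 1: $X$ misses $V(F)$.} Put $S=V(F)$ and $T=V(\H)\setminus S$, so that $X$ meets $e\cap T$. By induction, there is a thread $(x^*,P,e\cap S)$ with $P$ in $F$, and it is inside $S$. If $|e\cap X|=k-1$, then $e=\{x\}\cup X$ with $x\in S$, and $xe$ is a gate of $F'$ with head $X$, which is excluded. So $(e\cap T,X)$ is a thread inside $T$. By Lemma~\ref{lem:glue}, $(x^*,P,e,X)$ is a thread.

\smallskip
\emph{Case 2: $X$ is the head of a gate $xg$ of $F$.} Lemma~\ref{lem:gates} with $\Gamma=\{xg\}$ gives a chart of $F$ with two regions $S$ and $T$, whose entries are $\{x^*\}$ and $X$ respectively. The edge $e$ meets both regions, as otherwise $xg$ would still be a gate of $F'$. Apply the induction hypothesis to $e\cap S$ and to $e\cap T$, and then Lemma~\ref{lem:chart}(b) to the two resulting threads. We obtain threads
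\[
(x^*,P,e\cap S)\ \text{ inside }S\qquad\text{and}\qquad (X,Q,e\cap T)\ \text{ inside }T,
\]
with $P$ and $Q$ in $F$. Reverse the second one and join it to the first through $e$ by Lemma~\ref{lem:glue}. This is the required thread from $x^*$ to $X$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be the final set of Algorithm~\ref{algo} and put $U=V(F)$. Take the chart of $F$ given by Lemma~\ref{lem:gates} when $\Gamma$ consists of all the gates. Its regions $V_1,\ldots,V_N$ partition $U$, and $\eps_2,\ldots,\eps_N$ are the heads of $F$. Since the algorithm has stopped, every edge outside $F$ that meets $U$ contains a head. So this is also a chart of $E(\H)$.

\smallskip
\emph{$\H[U]$ is an $x^*$-archipelago.} Let $X\subseteq V_i$ with $1\leq|X|\leq k-1$, and with $X\neq\eps_i$ if $i\geq2$. Then $X$ is not a head, so Proposition~\ref{prop:inv} and Lemma~\ref{lem:chart}(b) give a thread $(\eps_i,Q,X)$ inside $V_i$. Hence $\H[V_i]$ is an island with entry $\eps_i$. An edge of $\H[U]$ that lies within no region consists of some $\eps_j$, $j\geq2$, and a vertex of another region, so it is a crossing edge. By Lemma~\ref{lem:gates}, the gates provide the spanning arborescence.

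\smallskip
\emph{It is the component, and the only maximal archipelago.} Lemma~\ref{lem:arch} gives $U\subseteq\LCC$, and Lemma~\ref{lem:chart}(a) for the chart of $E(\H)$ gives $\LCC\subseteq U$. By Lemma~\ref{lem:arch} again, every $x^*$-archipelago has its vertices in $U$, and so is a subhypergraph of $\H[U]$.

\smallskip
\emph{Time complexity.} The loop condition is evaluated at most $m+1$ times. Each time, a search of $B(F)$ from $x^*$ finds all its bridges \cite{Tar74}, and hence all the gates, in $O(mk)$ time. Label each vertex with the head that contains it, if any. A head contained in an edge $e$ includes one of the first two vertices of $e$, so we can test $e$ in $O(k)$ time by counting the occurrences of two labels. One evaluation thus costs $O(mk)$, and the total is $O(m^2k)$.
\end{proof}

\begin{remark}
The chart of $E(\H)$ also yields the edge partition of \cite{GGS23}: an edge that is neither contained in $U$ nor disjoint from $U$ consists of an entry of size $k-1$ and a vertex outside $U$.
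\end{remark}

\section{A consequence: linear time}\label{sec:linear}

It is suggested in \cite{GGS23} that the bound $O(m^2k)$ might be optimal. However, Algorithm~\ref{algo} only needs the bridges of a growing graph, and these can be maintained by the standard method of marking cycles in a spanning tree (see \cite{WT92}). We use the following result on incremental tree set union.

\begin{theorem*}[Gabow and Tarjan \cite{GT85}]
Start with a one-node rooted tree and allow three operations: attach a new leaf by an unmarked link; mark the link from a node to its parent; return $\tp(v)$, the highest node joined to $v$ by marked links. If the tree never has more than $n$ nodes, any $t$ such operations can be performed on-line in $O(n+t)$ time on a random-access machine with words of logarithmic size.
\end{theorem*}

\begin{theorem}\label{thm:linear}
On such a machine, $\H[\LCC]$ can be computed in $O(mk)$ time.
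\end{theorem}

\begin{proof}
We implement Algorithm~\ref{algo} while keeping a spanning tree of $B(F)$ rooted at $x^*$, with the depth of each node. A tree link is marked exactly when it lies on a cycle of $B(F)$, that is, on the tree path between the ends of some non-tree link.

\smallskip
\emph{Accepting an edge $e$.} Attach $e$ below one of its old vertices, meaning those in $V(F)$, and attach its new vertices below $e$. For each other old vertex $v\in e$, we must mark the tree path from $v$ to $e$. As long as $\tp(v)\neq\tp(e)$, let $u$ be the deeper of these two nodes (either one in case of a tie), and mark the link from $u$ to its parent.

This link is on the path from $v$ to $e$. Indeed, say that $u=\tp(v)$. If $u$ were also an ancestor of $e$, its depth would place it on the marked path from $e$ to $\tp(e)$, forcing $u=\tp(e)$. The other case is symmetric. When the loop ends, the whole path is marked. No link is marked twice, so all acceptances together take $O(mk)$ operations.

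\smallskip
\emph{Testing an edge.} The gates are the unmarked links from an edge $g\in F$ to its parent. Such a $g$ had only one old vertex when it was accepted, since otherwise this link would have been marked at once. So the head of the gate is the set of children of $g$. Thus $e$ contains a head if and only if $k-1$ of its vertices are children of one node $g$ whose parent link is unmarked. This is checked in $O(k)$ time, because $g$ must be the parent of one of the first two vertices of $e$.

\smallskip
\emph{Choosing the next edge.} An edge enters a queue when it first meets $V(F)$. On leaving the queue, it is accepted if it contains no head. Otherwise, it waits at the node $g$ found by the test, and returns to the queue if the parent link of $g$ gets marked. In that event it passes its second test: any $k-1\geq2$ of its vertices include a child of $g$, and that link stays marked. So each edge is tested at most twice. When the queue is empty, every edge outside $F$ that meets $V(F)$ is waiting and so contains a head, which is the stopping condition of Algorithm~\ref{algo}. The total time is $O(mk)$.
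\end{proof}

In particular, the linear path queries that arise for the Maker-Breaker game in rank $3$ \cite{GGS22} can each be answered in linear time.

\section*{Conclusion and perspectives}

Theorem~\ref{thm:main} comes down to two facts. A head can only be entered as a whole, by Lemma~\ref{lem:chart}. Once a new edge bypasses its gate, it can be reached from behind by an extendable path, by Proposition~\ref{prop:inv}.

Both facts use that an edge containing a head has just one other vertex, which is why a single link of the incidence graph detects the head. The question raised in \cite{GGS23}, where consecutive edges may share only $k-c$ vertices for a constant $c\geq3$, is not addressed here. It would be interesting to know whether cuts of fewer than $c$ links can play the role of gates in that setting.

\end{document}
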